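\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\tree}{\mathcal T}
\newcommand{\s}{\sigma}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\entry}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Groups generated by $3$-state automata over a $2$-letter alphabet:\\
new isomorphisms and a lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the groups generated by $3$-state automata over a
$2$-letter alphabet fall into at most $110$ and at least $66$
isomorphism classes. The best previous upper bound was $115$. The new
isomorphisms are explicit conjugations on the binary tree. The lower
bound comes from the rigidity of weakly branch groups and from
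arithmetic invariants of the wreath recursion. All new computations
can be checked by hand.
\end{abstract}

\section{Introduction}

Very small automata generate remarkable groups, among them the
lamplighter group, the Basilica group and the free group of rank $3$.
This has motivated attempts to list all the groups generated by
invertible automata with $m$ states over $n$ letters, called
\emph{$(m,n)$-groups} below. There are exactly six
$(2,2)$-groups~\cite{GNS}.

The study of $(3,2)$-groups was begun by Bondarenko, Grigorchuk,
Kravchenko, Muntyan, Nekrashevych, Savchuk and \v{S}uni\'c. They
announced in~\cite{I} that there are at most $124$ of them, continued
the work in~\cite{II}, and proved the bound $122$ in~\cite{Class}.
Muntyan~\cite{Mun} lowered it to $115$ (see also~\cite{GS}), and we
know of no later improvement.

\begin{theorem}\label{upper}
The $(3,2)$-groups fall into at most $110$ isomorphism classes.
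\end{theorem}

This follows from twelve identifications in the list of~\cite{Class}.
The numbering of the automata is recalled in Section~\ref{approach}.

\begin{theorem}\label{iso}
The groups within each of the following sets are conjugate in the
automorphism group of the binary tree.
\begin{enumerate}
\item[(a)] $\{G_{741},G_{2199}\}$, $\{G_{937},G_{2395}\}$,
$\{G_{740},G_{966}\}$, $\{G_{920},G_{2401}\}$,\\
$\{G_{939},G_{957},G_{2361},G_{2365}\}$.
\item[(b)] $\{G_{864},G_{874},G_{882}\}$,
$\{G_{2202},G_{2204},G_{2850}\}$, $\{G_{891},G_{2193}\}$.
\end{enumerate}
\end{theorem}

We believe that the seven identifications in (a) are the ones found by
Muntyan, although we have not compared them with his table. We claim
no novelty for them, and prove them so that Theorem~\ref{upper} does
not depend on~\cite{Mun}. The five in (b) appear to be new. The last
of them corrects the description of $G_{2193}$ in~\cite{GS}.

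It was suggested in~\cite{Class} that rigidity of tree actions might
be used to tell the listed groups apart. We carry this out for a large
part of the list.

\begin{theorem}\label{lower}
The $(3,2)$-groups fall into at least $66$ isomorphism classes.
\end{theorem}

We have not determined the exact number. We found no further
isomorphisms among the $110$ groups, but our invariants do not
separate all of them.

Sections~\ref{prelim} and~\ref{approach} fix the notation and recall
the known list. Section~\ref{tables} contains a table of the automata
used for the lower bound. Theorems~\ref{upper} and~\ref{iso} are
proved in Section~\ref{isoproofs}, which does not use the table, and
Theorem~\ref{lower} is proved in Section~\ref{nonisoproofs}.

\section{Tree automorphisms and self-similar groups}\label{prelim}

Let $\tree$ be the tree of finite words over $\{0,1\}$. We write
$g\in\Aut(\tree)$ as $g=\pi(g_0,g_1)$, meaning $g(iu)=\pi(i)g_i(u)$.
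Here $\pi$ is trivial or the transposition $\s$, and in the second
case $g$ is \emph{active}. Actions are on the left, so sections
satisfy $(gh)_u=g_{h(u)}h_u$. We also write $\s$ for $\s(1,1)$. The
involution
\[ f=\s(f,f) \]
changes every letter of every word.

A system $g^{(j)}=\pi_j(U_j,V_j)$, where $U_j$ and $V_j$ are group
words in the $g^{(j)}$, has exactly one solution in $\Aut(\tree)$. An
inactive element that is conjugate to both of its sections is trivial,
by induction on the level. The next device is standard
(see~\cite{Nek}).

\begin{lemma}[Change of basis]\label{basis}
Let $G$ be generated by elements $g^{(j)}$, and let $h\in\Aut(\tree)$.
Suppose that $h^{-1}g^{(j)}h=\pi_j(U_j,V_j)$, where $U_j$ and $V_j$
are words in these generators. Then the solution of the system
$g^{(j)}=\pi_j(U_j,V_j)$ generates a conjugate of $G$.
\end{lemma}

\begin{proof}
Define $\gamma$ by $\gamma=h\cdot(\gamma,\gamma)$. The elements
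$\gamma^{-1}g^{(j)}\gamma$ solve the system.
\end{proof}

In applying the lemma we use
\[
h^{-1}\s(p,q)h=
\begin{cases}
\s(h_1^{-1}ph_0,\ h_0^{-1}qh_1) & \text{if } h=(h_0,h_1),\\
\s(h_1^{-1}qh_0,\ h_0^{-1}ph_1) & \text{if } h=\s(h_0,h_1).
\end{cases}
\]

A group $G\le\Aut(\tree)$ is \emph{self-similar} if it contains the
sections of its elements. It is \emph{self-replicating} if, in
addition, the sections at each vertex $u$ of the elements of the
stabilizer $G_u$ fill up $G$. A level transitive group is \emph{weakly
branch} if below every vertex it has a nontrivial element supported
there. We call $G$ \emph{rigid} if it is self-replicating and weakly
branch, and some element of $G$ induces an odd permutation of
level~$2$. The last condition says that some element has exactly one
active section on level~$1$.

Define $\bar g\in\F_2[[z]]$ by
\begin{equation}\label{series}
\bar g=\varepsilon(g)+z(\bar g_0+\bar g_1),
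\end{equation}
where $\varepsilon(g)$ is $1$ for active $g$ and $0$ otherwise. The
map $g\mapsto\bar g$ is a homomorphism from $\Aut(\tree)$ to an
abelian group. Hence conjugate subgroups have the same image $V(G)$.

\section{Approach to the classification}\label{approach}

The states of a $(3,2)$-automaton are called $a,b,c$. Reading them as
the digits $0,1,2$, the automaton has the number
\[
n=1+a_0+3a_1+9b_0+27b_1+81c_0+243c_1
+729\bigl(\varepsilon(a)+2\varepsilon(b)+4\varepsilon(c)\bigr),
\]
and it generates the group $G_n$. It is proved in~\cite{Class} that
every $(3,2)$-group is isomorphic to $G_n$ for one of the following
$122$ values of $n$.

\begin{quote}\small\raggedright
1, 730, 731, 739, 740, 741, 744, 748, 749, 750, 752, 753, 771, 775,
776, 777, 779, 780, 802, 820, 821, 838, 840, 843, 846, 847, 849, 852,
856, 857, 858, 860, 861, \textbf{864}, 866, 869, 870, 874, 875, 876,
878, 879, \textbf{882}, 883, 884, 885, 887, 888, 891, 920, 923, 929,
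937, 938, 939, 941, 942, 956, \textbf{957}, 959, 960, 963, 965,
\textbf{966}, 968, 969, 1090, \textbf{2193}, \textbf{2199},
\textbf{2202}, 2203, \textbf{2204}, 2207, 2209, 2210, 2212, 2213,
2229, 2233, 2234, 2236, 2237, 2239, 2240, 2261, 2265, 2271, 2274,
2277, 2280, 2283, 2284, 2285, 2286, 2287, 2293, 2294, 2295, 2307,
2322, 2355, \textbf{2361}, 2364, \textbf{2365}, 2366, 2367, 2369,
2371, 2372, 2375, 2391, \textbf{2395}, 2396, 2398, 2399,
\textbf{2401}, 2402, 2423, 2427, 2841, 2850, 2853.
\end{quote}

By Theorem~\ref{iso} the twelve entries in bold are redundant, and
this gives Theorem~\ref{upper}.

For the lower bound we attach two more groups to each automaton:
\[
G_n^*=\langle fa,fb,fc\rangle,\qquad
H_n=\langle x,y\rangle,\quad\text{where } x=bc^{-1},\ y=ac^{-1}.
\]
The elements $fa,fb,fc$ are the states of the automaton with the same
transitions and the opposite activities. Thus $G_n^*$ is again a
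$(3,2)$-group. The group $H_n$ is self-similar, and $G_n^*$ contains
$fH_nf$.

For a self-similar group $G$ we write $G^\ab$ additively. It carries
an endomorphism $M$ and a subgroup $D$ defined by
\[
Mg=g_0+g_1,\qquad D=\{g_0-g_1 : g\in G\text{ inactive}\}.
\]
The same definitions make sense for the free group $F$ on the
generators of a recursion, and $D(G)$ is the image of $D(F)$. On
$\Z^3=\langle a,b,c\rangle$ let $\deg$ be the sum of the coordinates.
Then $\deg\circ M=2\deg$, and the kernel of $\deg$ has the basis
$x=b-c$, $y=a-c$.

Suppose that $a$ is the only active state, and put
\[\delta=x_0-x_1=(b_0-b_1)-(c_0-c_1).\]
The inactive elements of $F$ are generated by the square of an active
generator together with inactive basis elements and their conjugates.
The square contributes $0$ to $D$, and conjugation changes only signs.
Therefore $D(F)$ is generated by
\begin{equation}\label{D}
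\delta\ \text{ for }H_n;\qquad
b_0-b_1,\ c_0-c_1\ \text{ for }G_n;\qquad
a_0-a_1,\ \delta\ \text{ for }G_n^*.
\end{equation}

\section{Selected groups from the class}\label{tables}

In every automaton below, $a$ is the only active state. The columns
have the following meaning.
\begin{itemize}
\item The second column lists the sections $a_0a_1$, $b_0b_1$,
$c_0c_1$, and the next two give the resulting recursion of $H_n$.
\item $w$ is the element used in Lemma~\ref{rigidtable}. We write
$p=yx^{-1}$.
\item $v\in\Z^3$ is the primitive vector with $Mv=2v$ and $\deg v>0$.
\item $e=s^2d$, where $s$ and $d$ are the trace and determinant of $M$
on $\Z^2=\langle x,y\rangle$. In every row $d=\pm1$.
\item $\nu$ is the index of $\langle\delta,M\delta\rangle$ in $\Z^2$.
\end{itemize}

{\small
\[
\begin{array}{c|c|l|l|l|c|r|c}
n&\text{sections}&x&y&w&v&e&\nu\\ \hline
741&ca,ba,aa&(xy^{-1},1)&\s(y^{-1},1)&x&(2,0,1)&0&1\\
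744&cb,ba,aa&(xy^{-1},1)&\s(y^{-1},xy^{-1})&x&(2,2,1)&-1&1\\
749&ba,ca,aa&(y^{-1},1)&\s(xy^{-1},1)&x&(4,2,1)&1&1\\
753&cb,ca,aa&(y^{-1},1)&\s(y^{-1},xy^{-1})&x&(4,2,3)&4&1\\
776&ba,cb,aa&(y^{-1},xy^{-1})&\s(xy^{-1},1)&xy^{-2}&(2,2,1)&0&2\\
777&ca,cb,aa&(y^{-1},xy^{-1})&\s(y^{-1},1)&xy^{-2}&(2,0,1)&0&2\\
852&cb,bb,ba&(1,xy^{-1})&\s(x^{-1},xy^{-1})&x&(0,1,0)&0&1\\
885&ca,cc,ba&(x^{-1},y^{-1})&\s(x^{-1},1)&xy^{-2}&(2,1,2)&-1&1\\
888&cb,cc,ba&(x^{-1},y^{-1})&\s(x^{-1},xy^{-1})&xy^{-2}&(2,3,4)&4&1\\
965&ba,cc,ca&(1,y^{-1})&\s(x,1)&x&(2,1,2)&0&1\\
969&cb,cc,ca&(1,y^{-1})&\s(1,xy^{-1})&x&(2,1,4)&1&1\\ \hline
856&aa,cb,ba&(x^{-1},xy^{-1})&\s(yx^{-1},1)&xy^{2}&(1,0,0)&-1&5\\
860&bb,cb,ba&(x^{-1},xy^{-1})&\s(1,xy^{-1})&xy^{-2}&(1,4,2)&1&3\\
869&bb,ac,ba&(yx^{-1},y^{-1})&\s(1,xy^{-1})&xy^{2}&(3,4,2)&4&4\\
874&aa,bc,ba&(1,y^{-1})&\s(yx^{-1},1)&x&(1,0,0)&-1&1\\
878&bb,bc,ba&(1,y^{-1})&\s(1,xy^{-1})&x&(1,4,2)&1&1\\
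923&bb,ab,ca&(y,xy^{-1})&\s(x,xy^{-1})&xp^{-2}&(1,2,0)&0&4\\
937&aa,cb,ca&(1,xy^{-1})&\s(y,1)&x&(1,0,0)&4&1\\
941&bb,cb,ca&(1,xy^{-1})&\s(x,xy^{-1})&x&(1,2,2)&0&1\\
959&bb,bc,ca&(x,y^{-1})&\s(x,xy^{-1})&xp^{-2}&(1,2,2)&0&5\\
963&cc,bc,ca&(x,y^{-1})&\s(1,y^{-1})&xy^{-2}&(1,0,2)&0&3\\ \hline
876&ca,bc,ba&(1,y^{-1})&\s(x^{-1},1)&x&(1,1,1)&0&1\\
938&ba,cb,ca&(1,xy^{-1})&\s(x,1)&x&(1,1,1)&1&1\\ \hline
858&ca,cb,ba&(x^{-1},xy^{-1})&\s(x^{-1},1)&xy^{-2}&&&\\
956&ba,bc,ca&(x,y^{-1})&\s(x,1)&xy^{-2}&&&
\end{array}
\]
}
We refer to the four parts of the table as blocks I--IV.

\section{Proofs of the isomorphisms}\label{isoproofs}

Several of the groups contain the lamplighter group
$L=\langle\s,t\rangle$, where $t=(t,\s t)$. Since
$t\s t^{-1}=\s(\s,\s)$, we have $(\s,\s)\in L$. We also put
\[ \mu=\s(\mu,1),\qquad \rho=(\rho,\s),\qquad \kappa=\s(\kappa,\s). \]

\entry{741, 2199}
Both automata have $a=\s(c,a)$ and $c=(a,a)$. Then $ca^2=(a^2c,aca)$,
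so $ca^2=1$. In automaton 2199 we have $b=\s(b,a)$, whence
$ab=(ab,ca)=(ab,a^{-1})$. Thus $(ab)^{-1}$ satisfies the recursion
$b=(b,a)$ of automaton 741, and the groups are equal.

\entry{937, 2395}
Both automata have $a=f$ and $c=(c,a)$. In automaton 2395 we have
$b=\s(c,b)$, whence $acb=(c,acb)$. This is the recursion $b=(c,b)$ of
automaton 937, and the groups are equal.

\entry{740, 966}
The states of automaton 740 are $\s t$, $t$, $(\s t,\s t)$, and those
of 966 are $\s t$, $(t,t)$, $t$. As $(\s,\s)\in L$, both groups equal
$\langle L,(t,t)\rangle$.

\entry{920, 2401}
In automaton 2401, $a=\s(a,c)$, $b=\s(c,b)$, $c=(c,a)$. Hence
$c^{-1}=t$, $a^{-1}=\s t$ and $b^{-1}c=\kappa$. Conjugating automaton
920 by $f$ gives $a=\s(a,b)$, $b=(b,a)$, $c=(a,c)$. Here $b^{-1}=t$,
$a^{-1}=\s t$ and $c^{-1}a=\kappa$. So
$G_{2401}=\langle L,\kappa\rangle=fG_{920}f$.

\entry{939, 957, 2361, 2365}
In the first three automata $a=\s t$ and $c=t$. In 2365,
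$a^{-1}=\s t$ and $c^{-1}=t$. The remaining state gives
\[
\begin{array}{llll}
939:\ b=(c,b),&ba^{-1}=\mu;\qquad&2361:\ b=\s(b,a),&bc^{-1}=\mu;\\
957:\ b=(b,c),&bc^{-1}=\rho;&2365:\ b=\s(b,a),&b^{-1}a=\rho.
\end{array}
\]
Finally $t^{-1}\s\rho t=\s(t^{-1}\s\rho t,1)$, so
$t^{-1}\s\rho t=\mu$. All four groups equal $\langle L,\mu\rangle$.

\entry{864, 874, 882}
The recursions are
\[
\begin{array}{llll}
864:&a=\s(c,c),&b=(c,b),&c=(b,a);\\
874:&a=\s(a,a),&b=(b,c),&c=(b,a);\\
882:&a=\s(c,c),&b=(b,c),&c=(b,a).
\end{array}
\]
All generators are involutions, because their squares are inactive and
have squares of generators as sections.

In $G_{882}$ use the generators $a$, $b'=cbc=(b,aca)$ and $c$, and let
$h=(c,a)$. Then
\[ h^{-1}ah=\s(a,a),\qquad h^{-1}b'h=(b',c),\qquad h^{-1}ch=(b',a). \]
In $G_{864}$ use the generators $a$, $b'=aba=(cbc,c)$ and
$c'=bcb=(cbc,bab)$, and let $h=(cba,b)$. Then
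\[ h^{-1}ah=\s(a,a),\qquad h^{-1}b'h=(b',c'),\qquad h^{-1}c'h=(b',a). \]
Both times we obtain the recursion of automaton 874, and
Lemma~\ref{basis} applies.

\entry{2202, 2204, 2850}
We show that each of these groups is conjugate to the group defined by
\begin{equation}\label{Gamma}
\alpha=\s(1,\beta),\qquad \beta=\s(\alpha,\beta^{-1}).
\end{equation}

In $G_{2850}$ we have $c=1$, $a=\s(1,b)$ and $b=\s(b,a)$. The pairs
$(faf,fbf)$ and $(a^{-1},b^{-1})$ both solve the system
$a'=\s(b',1)$, $b'=\s(a',b')$, so they coincide. Hence
Lemma~\ref{basis} with $h=(f,f)$, $\alpha=a$ and $\beta=b^{-1}$
gives~\eqref{Gamma}.

In $G_{2202}$ we have $a=\s(c,b)$, $b=\s(b,a)$ and $c=(a,a)$. Since
\[ cab^2a=(ab^2ac,\ acab^2), \]
this element is trivial, and $c=a^{-1}b^{-2}a^{-1}$. So the group is
generated by
\[ \alpha=bab=\s(b^3,b^{-2}),\qquad \beta=b=\s(b,a). \]
Conjugation by $h=\s(b,b^{-1})$ turns these into $\s(1,b)$ and
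$\s(bab,b^{-1})$, which is~\eqref{Gamma}.

In $G_{2204}$ we have $a=\s(b,c)$, $b=\s(b,a)$ and $c=(a,a)$. Since
\[ cba^2b=(a^2bcb,\ abcba), \]
this element is trivial, and $c=b^{-1}a^{-2}b^{-1}$. So the group is
generated by
\[
\alpha=a^{-1}=\s(ba^2b,b^{-1}),\qquad
\beta=a^2b=\s(a^{-2},b^{-1}a^{-1}).
\]
Conjugation by $h=\s(a^{-2},\beta^{-1})$ turns these into
$\s(1,\beta)$ and $\s(\alpha,\beta^{-1})$, which is
again~\eqref{Gamma}.

\entry{891, 2193}
We represent both groups by affine maps, in the spirit of~\cite{SS}.
Identify the boundary of $\tree$ with $\F_2[[z]]$, and let $T_\phi$
denote addition of $\phi$. Thus $\s=T_1$. Define continuous linear
involutions $A$ and $C$ by
\[
Az^{2i}=z^{2i}+z^{2i+1},\quad Az^{2i+1}=z^{2i+1},\qquad
Cz^{2i}=z^{2i},\quad Cz^{2i+1}=z^{2i+1}+z^{2i+2}.
\]
As tree automorphisms, $A=(C,\s C)$ and $C=(A,A)$. Automaton 891 is
$a=\s(c,c)$, $b=(c,c)$, $c=(b,a)$. Its states are therefore $\s C$,
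$C$ and $A$, and
\[ G_{891}=\langle A,C,T_1\rangle. \]

Put $\xi=\sum_{i\ge0}z^{2i}$ and $\eta=z\xi$. Then
$T_\xi=\s(T_\eta,T_\eta)$, $T_\eta=(T_\xi,T_\xi)$, and
\[ A\xi=\xi+\eta,\quad A\eta=\eta,\qquad C\xi=\xi,\quad C\eta=\xi+\eta+1. \]
Automaton 2193 is $a=\s(c,b)$, $b=\s(a,a)$, $c=(a,a)$. This system is
solved by $a=T_\xi A$, $c=T_\eta C$ and $b=\s c$. We have
$bc^{-1}=T_1$, $a^2=T_\eta$ and $c^2=T_{\xi+1}$, so
\[ G_{2193}=\langle A,C,T_1,T_\xi,T_\eta\rangle. \]

Consider the linear map $P=1+AC+CA$. It is unitriangular, so it is an
automorphism of $\tree$. It commutes with $A$ and $C$, and the
formulas above give
\[ P\xi=1,\qquad P\eta=z. \]
Hence $PG_{2193}P^{-1}=\langle A,C,T_{P(1)},T_1,T_z\rangle$. Both
$P(1)$ and $z=1+A(1)$ are sums of images of $1$ under
$\langle A,C\rangle$. Thus $PG_{2193}P^{-1}=G_{891}$. This completes
the proof of Theorem~\ref{iso}. \qed

\medskip\noindent\emph{Remark.}
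In \cite[Theorem~1.1]{GS}, $G_{2193}$ is said to contain the wreath
product of $C_2\times C_2$ by $\Z$ with index $2$. This is not
compatible with the computation above. Indeed, write
$G_{891}=N\rtimes\langle A,C\rangle$, where $N$ consists of the
translations and $\langle A,C\rangle\cong D_\infty$. The base group of
such a subgroup would have trivial image in $D_\infty$, so the
subgroup would be $N\rtimes\langle AC\rangle$. Since $C(1)=1$, this
group is generated by $T_1$ and $AC$, whereas the wreath product needs
three generators.

\section{Proofs of non-isomorphism}\label{nonisoproofs}

We begin with four general statements and then apply them to the
table. The first is a variant of the uniqueness theorem of Grigorchuk
and Wilson~\cite{GW}. It rests on the theorem of Lavreniuk and
Nekrashevych that an isomorphism between weakly branch groups is
induced by a homeomorphism of the boundaries of the trees (\cite{LN};
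see \cite[Section~2.10]{Nek}).

\begin{prop}\label{rigidity}
Let $G$ be rigid and let $G'\le\Aut(\tree)$ be weakly branch. If
$G\cong G'$, then $G$ and $G'$ are conjugate in $\Aut(\tree)$.
\end{prop}

\begin{proof}
Let the homeomorphism $\gamma$ induce the isomorphism. Pulling back
the cylinders of level $k$ by $\gamma$ gives a partition
$\mathcal P_k$ into $2^k$ clopen sets, permuted transitively by $G$.
We show by induction that $\mathcal P_k$ consists of the cylinders of
level $k$. Then $\gamma\in\Aut(\tree)$.

Assume this for $k$. Let $U\in\mathcal P_{k+1}$ contain $0^\infty$,
and let $B$ be its stabilizer. Then $B$ has index $2$ in $G_{0^k}$.
Since $U$ is open, $B\ge G_{0^m}$ for some $m$. Take the least such
$m$.

If $m\ge k+2$, then $B\cap G_{0^{m-2}}$ and $G_{0^{m-1}}$ are distinct
subgroups lying strictly between $G_{0^m}$ and $G_{0^{m-2}}$. They
give two block systems on the four vertices two levels below
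$0^{m-2}$. But $G_{0^{m-2}}$ acts on these vertices as $G$ acts on
level $2$. This action is transitive and contains an odd permutation,
so it is that of $C_4$ or $D_4$, which has only one nontrivial block
system.

Hence $B=G_{0^{k+1}}$. Being open and $B$-invariant, $U$ contains the
cylinder of $0^{k+1}$. Its $2^{k+1}$ translates are disjoint, so it
equals that cylinder.
\end{proof}

\begin{prop}\label{transfer}
If $G$ and $G'$ are isomorphic rigid groups, then there are
isomorphisms $\theta_i\colon G^\ab\to G'^{\,\ab}$, $i\ge0$, with
$\theta_{i+1}M=M'\theta_i$ and $\theta_{i+1}D=D'$.
\end{prop}

\begin{proof}
By Proposition~\ref{rigidity}, $G'=\gamma G\gamma^{-1}$ with
$\gamma\in\Aut(\tree)$. The sections of $\gamma g\gamma^{-1}$ are
$\gamma_{g(j)}g_j\gamma_j^{-1}$, $j=0,1$. By self-replication, both
$\gamma_0$ and $\gamma_1$ conjugate $G$ onto $G'$. Taking $g$ active
shows that $\gamma_1\gamma_0^{-1}\in G'$. So $\gamma_0$ and $\gamma_1$
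induce the same isomorphism $\theta_1$ of the abelianizations. If
$\theta_0$ is induced by $\gamma$, the formula for the sections gives
$\theta_1M=M'\theta_0$ and $\theta_1D=D'$. Now repeat with $\gamma_0$
in place of $\gamma$.
\end{proof}

Let $G$ be defined by a recursion on a free group $F$ of rank $2$ or
$3$. In rank $2$ put $v=0$, and in rank $3$ let $v$ be a primitive
vector with $Mv=2v$. Put $\Lambda=F^\ab/\Z v\cong\Z^2$. We say that
$G$ is \emph{of cyclic type} if
\begin{itemize}
\item $D(F)=\Z\delta$ for some $\delta$;
\item $M$ acts on $\Lambda$ with determinant $d=\pm1$;
\item the index $I$ of $\langle\delta,M\delta\rangle$ in $\Lambda$ is
finite.
\end{itemize}
We then put $e=s^2d$, where $s$ is the trace of $M$ on $\Lambda$, and
let $\lambda\colon\Lambda\to\Z$ be an epimorphism with
$\lambda(\delta)=0$.

\begin{prop}\label{cyclic}
Let $G$ and $G'$ be of cyclic type.
\begin{enumerate}
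\item[(i)] The map $F\to\Lambda$ factors through $G$.
\item[(ii)] If $G$ and $G'$ are rigid and isomorphic, then $e=e'$ and
$I=I'$.
\item[(iii)] If moreover $G^\ab\cong\Z^3$, then some isomorphism of
$\Z^3$ takes $\delta$, $M\delta$, $v$ to $\pm\delta'$,
$\pm M'\delta'$, $\pm v'$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $K$ be the kernel of $F\to G$, and let $J=\lambda(K)\le\Z$.
Every $g\in K$ is inactive and has its sections in $K$. As $\lambda$
vanishes on $D(F)$, we get $\lambda(Mg)=2\lambda(g_0)\in2J$. Applying
this to $g_0$ and $g_1$ gives
$\lambda(M^2g)=\lambda(Mg_0)+\lambda(Mg_1)\in2J$. By the
Cayley--Hamilton theorem,
\[ d\lambda(g)=s\lambda(Mg)-\lambda(M^2g)\in2J. \]
So $J=2J$, that is, $J=0$. Thus $\lambda$ and $\lambda M$ both vanish
on $K$. They are linearly independent because
$\lambda(M\delta)\neq0$.

(ii) The kernel of $G^\ab\to\Lambda$ is the image of $\Z v$. Since $M$
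is invertible on $\Lambda$, this kernel equals
\[ \{g: M^kg\in2^kG^\ab\text{ for all }k\}. \]
The maps $\theta_i$ of Proposition~\ref{transfer} respect this
description, so they induce isomorphisms $\Lambda\to\Lambda'$. For
$0\le k\le3$ we have $\theta_4M^kD=M'^kD'$, and hence
$\theta_4(M^k\delta)=\pm M'^k\delta'$ in $\Lambda'$. The cases $k=0,1$
give $I=I'$. The identities
\[
M^2\delta=sM\delta-d\delta,\qquad M^3\delta=(s^2-d)M\delta-sd\delta
\]
give $|s|=|s'|$ and $|s^2-d|=|s'^2-d'|$. Therefore $s=s'=0$ or $d=d'$,
and in both cases $e=e'$.

(iii) The map $\theta_4$ has the required property.
\end{proof}

\begin{prop}\label{degree}
Let $G$ be generated by an automaton. Suppose that there are states
$q_1,\dots,q_k$ and vertices $u_1,\dots,u_k$, indexed modulo $k$, such
that
\begin{itemize}
\item every state has the section $q_i$ at the vertex $u_iu_i$;
\item $q_i(u_i)=u_{i+1}$;
\item the product $q_k\cdots q_1$ has infinite order.
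\end{itemize}
Then every relator of $G$ has total exponent sum $0$.
\end{prop}

\begin{proof}
Put $U_i=u_iu_i$. The section of $q_i$ at $u_i$ is $q_i$, so
$q_i(U_i)=U_{i+1}$. Let $R$ be a shortest relator with nonzero
exponent sum, and let $\ell$ be its length. The cyclic shifts and the
sections of $R$ are relators with the same exponent sum.

If $R$ has letters of both signs, then some cyclic shift of $R$ ends
in $qq'^{-1}$, where $q$ and $q'$ are states. Its section at $q'(U_1)$
ends in $q_1q_1^{-1}$, contrary to minimality. So we may assume that
$R$ is a positive word.

Apply $R^k$ to the input consisting of $k\ell$ blocks equal to $U_1$.
By induction on $i$, the $i$-th letter from the right reads $U_i$ in
every block from the $i$-th on. It finishes each of these blocks in
the state $q_i$, and so it writes $U_{i+1}$ in every later block. The
section of $R^k$ at this input is therefore $(q_k\cdots q_1)^\ell$,
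which is not trivial. This is a contradiction.
\end{proof}

\begin{lemma}\label{rigidtable}
For every $n$ in the table, $H_n$, $G_n$ and $G_n^*$ are rigid.
\end{lemma}

\begin{proof}
Write $H=H_n$. Let $g=p^2$ in rows 923 and 959, where $p=\s(p^{-1},1)$
and $p=\s(1,x)$ respectively, and let $g=y^2$ in the other rows. In
each row one reads off the following. The element $w$ is inactive, one
of its sections is trivial, and the other section $r$ is not. (This
$r$ is active except in rows 776, 777, 869 and 923, where it acts
nontrivially on level $3$.) Moreover, $r$ and the section $q$ of $g$
at the same vertex generate $H$.

It follows that $H$ is self-replicating and level transitive. The
commutator $[w,g]$ has the sections $1$ and $[r,q]$, and $[r,q]$
normally generates the commutator subgroup $[H,H]$. Hence $[H,H]$
contains $[H,H]\times[H,H]$. Also $[H,H]\neq1$, because $w$ does not
commute with $y$. So $H$ is weakly branch. As $d$ is odd, $M$ is
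invertible modulo $2$, so some element of $H$ has exactly one active
section on level~$1$.

The groups $G_n$ and $G_n^*$ are generated by $H$, respectively $fHf$,
together with any one state. Each has an inactive state, whose
sections are states. So they are self-replicating, and they inherit
the other two properties.
\end{proof}

We now prove Theorem~\ref{lower} by exhibiting $23+10+6+2+25=66$
pairwise non-isomorphic $(3,2)$-groups.

\entry{Twenty-three groups of cyclic type}
Take $G_n$ for $n$ in block I, and $G_n^*$ for $n$ in blocks II and
III. By~\eqref{D}, each has $D(F)=\Z\delta$. So each is of cyclic
type, with $e$ as in the table and $I=\nu\deg v$. The values of $I$
are as follows, where $n^*$ stands for $G_n^*$.
{\small
\[
\begin{array}{r|l}
e=0&1\ [852],\ \ 3\ [741,876^*],\ \ 5\ [965,941^*],\ \ 6\ [777],\ \ 9\ [963^*],\\
&10\ [776],\ \ 12\ [923^*],\ \ 25\ [959^*]\\
e=-1&1\ [874^*],\ \ 5\ [744,885,856^*]\\
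e=1&3\ [938^*],\ \ 7\ [749,969,878^*],\ \ 21\ [860^*]\\
e=4&1\ [937^*],\ \ 9\ [753,888],\ \ 36\ [869^*]
\end{array}
\]
}
By Proposition~\ref{cyclic}(ii), only groups in the same bracket can
be isomorphic. We apply Proposition~\ref{degree} with the following
data.
\[
\begin{array}{c|l|l}
\text{group}&u_1,\dots,u_k&q_1,\dots,q_k\\ \hline
744,\ 753&1011,\ 1110&b,\ c\\
749&101,\ 011,\ 110&a,\ a,\ b\\
885&011,\ 110,\ 101&a,\ c,\ a\\
965,\ 969&0&c\\
876^*&1&fa
\end{array}
\]
In each case $q_1+\dots+q_k$ is not a multiple of $v$, so the product
has infinite order by Proposition~\ref{cyclic}(i). Every relator thus
has degree $0$ and has its exponent vector in $\Z v$. So these seven
groups have abelianization $\Z^3$. This separates them from $G_{741}$,
where $c=a^{-2}$, and from $G_{856}^*$, where $fa=1$.

In each pair that remains, at least one group has abelianization
$\Z^3$, so Proposition~\ref{cyclic}(iii) applies. Up to sign, $\deg$
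is the primitive functional vanishing on $\delta$ and $M\delta$, and
$\lambda$ is the one vanishing on $\delta$ and $v$. An isomorphism
would therefore preserve, up to the sign of $j$, a congruence
$\lambda\equiv j\deg\pmod I$. The values of $\lambda$ on the three
states are as follows.
{\small
\[
\begin{array}{c|lll}
I=5&744:\ (1,1,-4)&885:\ (2,2,-3)\\
I=5&965:\ (1,-4,1)&941^*:\ (2,2,-3)\\
I=7&969:\ (1,-6,1)&749:\ (2,-5,2)&878^*:\ (4,-3,4)\\
I=9&753:\ (2,-7,2)&888:\ (4,4,-5)
\end{array}
\]
}
Each triple is constant modulo $I$, and within each row the constants
$j$ are distinct up to sign. So the $23$ groups are pairwise
non-isomorphic.

\entry{Ten groups generated by involutions}
Take $G_n$ for $n$ in block II. Since $a_0=a_1$, all three states are
involutions. So $G_n^\ab$ is finite, and $G_n$ is none of the previous
$23$ groups. The subgroup $H_n$ is of cyclic type with $I=\nu$. Hence
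$H_n^\ab\cong\Z^2$, and $H_n$ has index $2$ in $G_n$. Any other
subgroup of index $2$ is generated by involutions and at most one
further element, so its abelianization has rank at most $1$. Thus
$G_n$ determines $H_n$ up to isomorphism. The ten pairs $(e,\nu)$ are
distinct, so Proposition~\ref{cyclic}(ii) separates the ten groups.

\entry{Six more rigid groups}
Take $G_{876}$, $G_{938}$, $G_{858}^*$, $G_{956}^*$, $G_{920}$ and
$G_{939}$. The first four are rigid by Lemma~\ref{rigidtable}.

For the last two it suffices to treat $\langle L,g\rangle$ with
$g=\kappa$ or $g=\mu$. The sections at $0$ of $t$, $(\s,\s)$ and $g^2$
generate this group, so it is self-replicating. The element $t$ is odd
on level $2$. As $t$ is multiplication by $1+z$, the group $L$
contains every translation $T_{z^k}$. All sections of $g$ on level $k$
lie in $\{1,\s\}$, except for one that equals $g$. Since $g$ does not
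commute with $\s$, the commutator $[g,T_{z^k}]$ is nontrivial and is
supported below a single vertex of level $k$. So the group is rigid.

By~\eqref{D}, $D(F)$ has rank $2$ for all six groups. A homomorphism
$\chi\colon G\to\Z$ vanishing on $D$ is then a multiple of $\deg$, so
$\chi M$ takes only even values. In a group of cyclic type, $\lambda$
vanishes on $D$ and $\lambda M$ is onto. By
Proposition~\ref{transfer}, the six groups differ from the first $23$.

Let $\mathcal Q_k$ be the space of polynomials over $\F_2$ of degree
at most $k$. Solving~\eqref{series} gives the following spaces $V(G)$.
\[
\begin{array}{l|l|l}
V(G)&\text{the six groups}&\text{the ten groups}\\ \hline
\mathcal Q_2/(1+z+z^2)&938&856,\ 860,\ 874,\ 878\\
\mathcal Q_2/(1+z^2)&876&937,\ 941,\ 959,\ 963\\
\mathcal Q_2/(1+z)&939&\\
\mathcal Q_1/(1+z+z^2)&956^*&\\
\mathcal Q_1/(1+z^2)&858^*&\\
\mathcal Q_1/(1+z)&&869,\ 923\\
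\mathcal Q_1&920&
\end{array}
\]
By Proposition~\ref{rigidity}, groups in different rows are not
isomorphic.

It remains to show that $G_{938}$ and $G_{876}$ have infinite
abelianization. We use Proposition~\ref{degree} with $u_1=0$, and with
$q_1=c$ and $q_1=b$ respectively. That $q_1$ has infinite order
follows by an argument used in~\cite{I}. In both automata the states
$a,b,c$ map $10^\infty$ to $010^\infty$, $10^\infty$, $110^\infty$.
So no state moves the last $1$ of a finitely supported sequence to the
left. But $c(10^\infty)=110^\infty$ in $G_{938}$, and
$b(110^\infty)=1110^\infty$ in $G_{876}$. These two orbits therefore
cannot be periodic.

\entry{775, 2853}
Both groups are weakly branch~\cite{I}, and both act on level $2$ by
even permutations. By Proposition~\ref{rigidity}, neither is
isomorphic to a rigid group. The group $G_{2853}$ has two generators
and maps onto $C_2\times C_2$. By~\cite{I}, $G_{775}$ is its
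semidirect product with an involution that inverts both generators. So
$G_{775}$ maps onto $C_2^3$ and needs three generators.

\entry{Twenty-five groups with no weakly branch action}
A weakly branch group satisfies no law~\cite{Abert}, and it contains a
direct product of two infinite groups. Hence the groups below differ
from the $41$ above. Apart from $G_{740}$, their descriptions are
taken from~\cite{I,II,Class,GS}.
\begin{itemize}
\item Six finite groups: [1], [730], [748], [802], [847], [1090].

\item Four virtually abelian groups of rank other than $2$: $\Z$
[731], $D_\infty$ [820], and the groups [752] and [968] of ranks $3$
and $5$.

\item Seven virtually abelian groups of rank $2$. Three have infinite
abelianization: $\Z^2$ [771], the Klein bottle group [2212], and
$\Z^2\rtimes C_2$ with $C_2$ exchanging the coordinates [750]. Of
these, only the first is abelian and only the last has torsion. The
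other four have finite abelianization. The group $\Z^2\rtimes C_4$
[2229] maps onto $C_4$, while [739], [838] and [2277] are generated by
involutions. The group $\Z^2\rtimes(C_2\times C_2)$ [739] has no
torsion-free subgroup of index $2$. The group [838] contains the Klein
bottle group with index $2$. In [2277], which is $\Z^2$ extended by
inversion, $\Z^2$ is the only torsion-free subgroup of index $2$.

\item Three virtually torsion-free solvable groups of exponential
growth: $BS(1,3)$ [870], $BS(1,-3)$ [2294] and $BS(1,3)\rtimes C_2$
[2372]. The first two have different abelianizations, and only the
third has torsion.

\item Three solvable groups with infinite torsion subgroups: $L$
[821], the group [891], which is generated by involutions, and [740].
We saw that $G_{740}$ is generated by $L$ and
$t(t,t)^{-1}=(1,\s)$. It consists of affine maps whose linear part
multiplies $z\F_2[[z]]$ by a power of $1+z$. This gives a homomorphism
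onto $\Z$ with metabelian kernel. Unlike $L$, the group $G_{740}$ has
an element of order $4$, namely $\s(1,\s)$.

\item The free group of rank $3$ [2240], and $C_2*C_2*C_2$ [846].
\end{itemize}
These $25$ groups are pairwise non-isomorphic, and
Theorem~\ref{lower} is proved. \qed

\end{document}
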